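\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\eps}{\varepsilon}
\newcommand{\cA}{\mathcal A}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cI}{\mathcal I}
\newcommand{\cK}{\mathcal K}
\newcommand{\cR}{\mathcal R}
\newcommand{\cT}{\mathcal T}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\sW}{\mathscr W}
\newcommand{\fM}{\mathfrak M}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\abs}[1]{\lvert#1\rvert}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diag}{diag}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

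\begin{document}

\title[Sharp homogenization rates on a Lipschitz domain]{Sharp homogenization rates for locally periodic elliptic problems on a Lipschitz domain}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider $\cA^\eps=-\Div A(x,x/\eps)\nabla$ on a Lipschitz domain, with $A$ Lipschitz in the slow variable and bounded and periodic in the fast one. Senik showed that if the effective resolvent and its adjoint have Lipschitz--Besov smoothness $1+s$ and $1+s^+$, then the resolvents converge on $L_p$ at the rate $\eps^{s/p+s^+/p^+}$. We raise the exponent to $\min(s,1/p)+\min(s^+,1/p^+)$, with logarithms at the critical values, and show that this exponent is optimal. For $p=2$ we bound the error by the product of the boundary-layer norms of two effective solutions. It follows that symmetric Dirichlet and Neumann problems on any bounded Lipschitz domain homogenize at the rate $\eps$, without the logarithm in the estimates of Kenig, Lin and Shen and of Xu. For real scalar equations we find the exact range of $p$ in which this rate holds. Examples show that the rate $\eps$ fails for non-symmetric coefficients on a square, and that the true rate for mixed problems is $\eps\abs{\ln\eps}$.
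\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega\subset\R^d$ be a domain, and let $A(x,y)$ be an elliptic coefficient that is Lipschitz in $x$ and periodic in $y$. As $\eps\to0$, the solutions of a boundary value problem for
\[
\cA^\eps=-\Div A(x,x/\eps)\nabla
\]
approach the solutions of the same problem for an effective operator $\cA^0=-\Div A^0(x)\nabla$. We ask how fast the resolvent $\cR^\eps=(\cA^\eps-\mu)^{-1}$ tends to $\cR^0=(\cA^0-\mu)^{-1}$ in operator norms. For periodic coefficients, the rate on $L_2$ is $\eps$ in the whole space \cite{BSu03} and on $C^{1,1}$ domains with Dirichlet or Neumann conditions \cite{Gri06,Su13a,Su13b}. In these cases $\cR^0$ maps $L_2$ to $H^2$. This property is lost when the boundary is only Lipschitz or the boundary conditions are mixed.

Senik \cite{Se20} treated such situations in a general framework. Let $p^+$ be the exponent conjugate to $p$. Suppose that $\cR^0$ maps $L_p$ to the Lipschitz--Besov space $\Lambda_p^{1+s}$, and that its adjoint maps $L_{p^+}$ to $\Lambda_{p^+}^{1+s^+}$. Under natural solvability assumptions, Theorems 6.1 and 6.3 of \cite{Se20} give the rate $\eps^{s/p}$ in $W_p^1$, with a corrector, and the rate $\eps^{s/p+s^+/p^+}$ in $L_p$.

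Under the same assumptions we show that
\begin{gather}
\norm{\cR^\eps-\cR^0-\eps\cK^\eps\cR^0}_{L_p\to W_p^1}\le C\eps^{\min(s,1/p)},\label{i1}\\
\norm{\cR^\eps-\cR^0}_{L_p\to L_p}\le C\eps^{\min(s,1/p)+\min(s^+,1/p^+)},\label{i2}
\end{gather}
where $\cK^\eps$ is a corrector and logarithms appear if $s=1/p$ or $s^+=1/p^+$ (Theorem~\ref{T1}). The exponents are strictly larger than the earlier ones whenever $s<1$. The exponent in \eqref{i2} is optimal for all $p$, $s$ and $s^+$.

Symmetric problems on a general Lipschitz domain fall exactly into the critical case $p=2$, $s=s^+=1/2$. We analyze this case separately (Theorem~\ref{T2}). For the Dirichlet and Neumann problems with Hermitian positive $A^0$ on any bounded Lipschitz domain, we obtain
\begin{equation}\label{i3}
\norm{\cR^\eps-\cR^0}_{L_{2d/(d+1)}\to L_{2d/(d-1)}}\le C\eps ,
\end{equation}
and nonzero boundary data are allowed too (Theorem~\ref{T3}). For real scalar equations, the rate $\eps$ holds on $L_p$ for $3/2\le p\le3$, and for $4/3\le p\le4$ if $d=2$ (Corollary~\ref{C2}).

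Theorem~\ref{T5} shows the limits of these results. The ranges of $p$ cannot be enlarged. Without symmetry, the rate can be an arbitrarily small power of $\eps$, even on a square. For mixed Dirichlet--Neumann conditions, where \cite{Se20} gives $\eps^{1/2}$, the sharp rate is $\eps\abs{\ln\eps}$.

The bound \eqref{i3} appears to be new even for purely periodic operators. On Lipschitz domains, Kenig, Lin and Shen \cite{KLS12} obtained the $L_2$-rate $\eps\abs{\ln\eps}^\sigma$, $\sigma>1/2$, for symmetric H\"older coefficients. Xu \cite{Xu16} obtained $\eps\abs{\ln\eps}$ for symmetric bounded ones. The optimal rate is recorded as an open problem in \cite{Zhu17}. The rate $\eps$ was known under the additional assumption that the effective solution lies in $H^2$ or in $W^2_{2d/(d+1)}$, see \cite{KLS12,She17,She18}, and \cite{ShZ17} for mixed problems. The Lebesgue exponents in \eqref{i3} come from these works of Shen. On polygons, Griso \cite{Gri06} derived the rate $\eps^s$ from $H^{1+s}$-regularity. For scalar $L_p$-estimates on smooth domains, see \cite{KLS14}. The recent paper \cite{Se26} extends \cite{Se20} to coefficients that are less regular in the slow variable; in our setting its rates are those of \cite{Se20}.

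The proofs use a corrector built by multilinear interpolation, as in \cite{Gri04}, and the duality argument of \cite{Gri06,Su13a}. The error has a boundary part and an interior part. For \eqref{i2} it is enough to estimate the interior part on dyadic layers, in the spirit of the weighted bounds of \cite{KLS12,Xu16}. In the critical case this loses a logarithm, so we do not take absolute values. Instead we show that the interior part equals $\eps\int\langle T\nabla^2u_0,\nabla v_0\rangle$ up to admissible terms, where $u_0$ and $v_0$ are effective solutions and $T$ does not oscillate. This integral has a cancellation of the kind found by Dahlberg \cite{Dah86} for harmonic functions.

Three questions are left open. We do not determine the best power of the logarithm in \eqref{i2}, except for $p=2$ and $s=s^+=1/2$. We do not find the range of $p$ for systems when $d\ge4$. Finally, for Neumann problems with a merely semidefinite $A^0$, as in elasticity, Theorem~\ref{T2} reduces \eqref{i3} to a Rellich estimate for $\cA^0$ that we do not prove.

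\section{Notation}\label{S2}

Throughout, $d\ge2$ and
\[
q=\frac{2d}{d+1},\qquad q^+=\frac{2d}{d-1},
\]
so that $W_q^1\subset L_{q^+}$. The norms on $L_p(\Sigma)$ and $W_p^m(\Sigma)$ are $\norm\cdot_{p,\Sigma}$ and $\norm\cdot_{m,p,\Sigma}$, and $(\cdot,\cdot)_\Sigma$ is the $L_2$-pairing. We omit $\Sigma$ if $\Sigma=\Omega$. Functions may be vector-valued. For $0<s\le1$, the norm on $\Lambda_p^{1+s}(\Omega)$ is
\[
\abs u_{1+s,p}=\norm u_{1,p}+\sup_{t>0}t^{-s}\omega_p(\nabla u;t),\qquad
\omega_p(w;t)=\sup_{\abs h\le t}\norm{w(\cdot+h)-w}_{p,\Omega\cap(\Omega-h)}.
\]
We write $\alpha\lesssim\beta$ if $\alpha\le C\beta$ with $C$ independent of $\eps$ and of the functions being estimated, and $\alpha\approx\beta$ if also $\beta\lesssim\alpha$. Put
\[
\delta(x)=\dist(x,\partial\Omega),\qquad\Omega(t)=\{x\in\Omega:\delta(x)<t\}.
\]
Sets such as $\{\delta>t\}$ are understood as subsets of $\Omega$.

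The domain $\Omega$ may be unbounded and is uniformly weakly Lipschitz in the sense of \cite[Section~2]{Se20}. Besides the Sobolev embeddings, we use only the following consequence. Some layer $\Omega(t_0)$ is covered, with bounded overlap, by the images of $(0,1)^d$ under uniformly bi-Lipschitz maps into $\Omega$, and $\delta$ is comparable to the last coordinate in each cube.

By a \emph{bounded Lipschitz domain} we mean one whose boundary is locally a Lipschitz graph. Its boundary is covered by finitely many small balls $B$, called charts, which are centered on $\partial\Omega$ and have the following property. In suitable coordinates, $\Omega\cap B^*=D\cap B^*$, where $D=\{x_d>\gamma(x')\}$, the function $\gamma$ is Lipschitz and $B^*=4(1+\norm{\nabla\gamma}_\infty)B$. We fix a smooth partition of unity on $\overline\Omega$ with one member supported in $\Omega$ and each of the others supported in a chart.

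Let $\fM$ be the class of measures $\nu$ on $\R^d$ with $\nu(B_r(x))\le r^{d-1}$ for all $x$ and $r$. Up to constant factors, it contains the surface measure $\sigma$ of a Lipschitz graph and, for a bounded Lipschitz domain, the measures $t^{-1}1_{\Omega(t)}\,dx$.

We need four facts from harmonic analysis. In them, $\Gamma$ is an odd function, smooth on $\R^d\setminus\{0\}$ and homogeneous of degree $1-d$, and $\cT$ is convolution with $\Gamma$. The constants depend only on $d$ and $\norm{\nabla\gamma}_\infty$, apart from a factor $\norm\Gamma_{C^L(S^{d-1})}$ with $L=L(d)$. We set $\delta_D=\dist(\cdot,\partial D)$.

\smallskip
(F1) If $\nu\in\fM$, then convolution with $\abs x^{1-d}$ is bounded from $L_q(\R^d)$ to $L_2(\nu)$. Hence $\norm w_{L_2(\nu)}\lesssim\norm w_{1,q,\R^d}$. This is Adams' inequality \cite[Theorem~7.2.2]{AH96}.

\smallskip
(F2) The operators $\cT\partial_l$ are bounded on $L_q(\R^d)$. If $c$ is Lipschitz, then $\norm{\nabla[c,\cT\partial_l]w}_{q,\R^d}\lesssim\norm{\nabla c}_\infty\norm w_{q,\R^d}$, see \cite{Cal65}.

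\smallskip
(F3) Let $h\in L_2(\partial D)$ and $w=\cT(h\,d\sigma)$ on $D$. The $L_2(\partial D)$-norm of the nontangential maximal function of $w$ and the norm $\norm{\delta_D^{1/2}\nabla w}_{2,D}$ are both $\lesssim\norm h_{2,\partial D}$, see \cite{CMM82}, \cite[Chapter~1]{MMT01} and \cite{HMMM17}.

\smallskip
(F4) There is $\rho\in C^\infty(D)$ such that $\rho\approx\delta_D$, $\abs{\nabla\rho}\approx\partial_d\rho\approx1$ and a constant multiple of $1_D\,\rho\abs{\nabla^2\rho}^2dx$ is in $\fM$. This is the adapted distance of \cite{Dah86}; see also \cite{DKPV97}.

\smallskip
For $w$ as in (F3), $\nu\in\fM$ and $t>0$, it follows that
\begin{equation}\label{layer}
\begin{aligned}
&\norm w_{L_2(D;\nu)}+\norm{\delta_D^{1/2}\nabla w}_{2,D}+\norm w_{q^+,D}+\norm{\delta_D\nabla w}_{q^+,D}\\
&\qquad+t^{3/2}\norm{\nabla^2w}_{2,D\cap\{\delta_D>t\}}\lesssim\norm h_{2,\partial D}.
\end{aligned}
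\end{equation}
Indeed, the first term is handled by Carleson's lemma. For the third and fourth, use $\abs w+\delta_D\abs{\nabla w}\lesssim\abs x^{1-d}*(\abs h\,d\sigma)$ and the dual form of (F1). For the last, note that $\delta_D^2\abs{\nabla^2w}$ is bounded by the Hardy--Littlewood maximal function of $h$ at $x'$.

\section{Original operator}

Let $A=\{A_{lm}\}_{l,m=1}^d$ with $A_{lm}\in C^{0,1}(\overline\Omega;L_\infty(\T^d))^{n\times n}$. We view $A(x,y)$ as an operator on $\C^{d\times n}$, take a representative that is Lipschitz in $x$ for almost every $y$, and put $A^\eps(x)=A(x,x/\eps)$.

Fix $p\in(1,\infty)$ and $\mu\in\C$. The boundary conditions are encoded by closed subspaces $\sW\subset W_p^1(\Omega)^n$ and $\sW^+\subset W_{p^+}^1(\Omega)^n$, each containing $C_c^\infty(\Omega)^n$. The form
\[
a^\eps(u,v)=(A^\eps\nabla u,\nabla v)-\mu(u,v)
\]
defines the operator $\cA^\eps-\mu\colon\sW\to(\sW^+)^*$. Our first assumption is the following.

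\smallskip
\noindent\textbf{(A1)} For $0<\eps\le\eps_0\le1$, the operator $\cA^\eps-\mu$ is an isomorphism, and its inverse $\cR^\eps$ is bounded uniformly in $\eps$.
\smallskip

From now on $\eps\le\eps_0$. A superscript $+$ marks the objects and assumptions for the adjoint problem, which has coefficient $A^*$ and exponent $p^+$. By reflexivity, (A1) implies (A1$^+$).

\section{Effective operator}

The second assumption concerns the cell problem.

\smallskip
\noindent\textbf{(A2)} There is $N\in C^{0,1}(\overline\Omega;W_p^1(\T^d))$, with values in the linear maps $\C^{d\times n}\to\C^n$, such that $\Div_yA(I+\nabla_yN)=0$.
\smallskip

The effective coefficient
\[
A^0(x)=\int_{\T^d}A(x,y)(I+\nabla_yN(x,y))\,dy
\]
is Lipschitz. It defines $a^0$ and $\cA^0$ in the same way as $A^\eps$ defines $a^\eps$ and $\cA^\eps$. Its symbol is $\mathfrak a(x,\xi)=\sum A^0_{lm}(x)\xi_l\xi_m$. If (A2$^+$) holds as well, then testing each cell problem with the solution of the other shows that the effective coefficient of $A^*$ is $(A^0)^*$. Some of our results also assume regularity, for some $s\in(0,1]$.

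\smallskip
\noindent\textbf{(A3)} For each $f\in L_p(\Omega)^n$, the equation $(\cA^0-\mu)u=f$ has a solution $u=\cR^0f\in\sW$, and $\abs{\cR^0f}_{1+s,p}\lesssim\norm f_p$.
\smallskip

Conditions (A1)--(A3) are the hypotheses of \cite[Theorem~6.1]{Se20}. The smoothness in (A3$^+$) is denoted by $s^+$.

The field $\beta=A(I+\nabla_yN)-A^0$ has zero mean and zero divergence in $y$. Hence the usual flux corrector $\Psi_{lm}=\Delta_y^{-1}(\partial_{y_m}\beta_l-\partial_{y_l}\beta_m)$ satisfies
\begin{equation}\label{psi}
\Psi\in C^{0,1}(\overline\Omega;W_p^1(\T^d)),\qquad\Psi_{lm}=-\Psi_{ml},\qquad\sum_m\partial_{y_m}\Psi_{lm}=\beta_l.
\end{equation}
For $Z=(Z_1,\dots,Z_d)$ with $Z_m\in\C^{d\times n}$, put $(\Theta Z)_l=\sum_m(A_{lm}N-\Psi_{lm})Z_m$. Under (A2) and (A2$^+$), the tensor
\[
T(x)=\int_{\T^d}(I+\nabla_yN^+(x,y))^*\,\Theta(x,y)\,dy
\]
is bounded and Lipschitz, by H\"older's inequality.

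\section{Corrector}

\subsection{Interpolation}
Let $Q=[-1/2,1/2)^d$. For $k\in\Z^d$, put
\[
Q_k=\eps(k+Q),\qquad Q_k^*=\eps(k+3Q),\qquad\varphi_k(x)=\prod_l(1-\abs{x_l/\eps-k_l})_+ .
\]
Let $[w]_k$ be the mean of $w$ over $Q_k$. For a function $\Phi(x,y)$, write $\Phi^{(k)}(x)=\Phi(\eps k,x/\eps)$.

Let $\cZ$ be the set of $k$ with $\eps k\in\{\delta>3d\eps\}$. Let $\cZ^\circ$ be the set of $j$ such that $k\in\cZ$ whenever $Q_k\subset Q_j^*$, and put $\Omega^\circ=\bigcup_{j\in\cZ^\circ}Q_j$. Then $\Omega\setminus\Omega^\circ\subset\Omega(5d\eps)$. Below, $k$ ranges over $\cZ$ and $j$ over $\cZ^\circ$. On $Q_k$ and $Q_j^*$ we have $\delta>2\eps$, and $\delta\approx\delta(\eps j)$ on $Q_j^*$. Define
\[
\cG w=\sum_k\varphi_k[w]_k,\qquad
\cF_jw=(A^\eps-A^0)(w-\cG w)+\eps\Theta^{(j)}\nabla\cG w\quad\text{on }Q_j,
\]
and $o_j(w)=\inf_\xi\norm{w-\xi}_{p,Q_j^*}$, the infimum being over constants. The map $\cF_j$ is uniformly bounded from $L_p(Q_j^*)$ to $L_p(Q_j)$, and $\cG$ reproduces affine functions on $Q_j$. Therefore
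\begin{equation}\label{Fj}
\norm{\cF_jw}_{p,Q_j}\lesssim o_j(w),\qquad\cF_jw=\eps\Theta^{(j)}\nabla w\quad\text{for affine }w.
\end{equation}

\subsection{Corrector}
For $u\in W_p^1(\Omega)^n$, set
\[
\cK^\eps u=\sum_k\varphi_kN^{(k)}[\nabla u]_k,\qquad U=u+\eps\cK^\eps u,\qquad r_u(\phi)=a^\eps(U,\phi)-a^0(u,\phi).
\]
Then $\cK^\eps u\in\mathring W_p^1(\Omega)^n\subset\sW$ and $\norm{\cK^\eps u}_p\lesssim\norm{\nabla u}_p$.

\begin{lem}\label{Lres}
Assume \textup{(A2)}. There is $F\in L_p(\Omega)$ such that
\[
r_u(\phi)=(F,\nabla\phi)-\eps\mu(\cK^\eps u,\phi),\qquad\phi\in W^1_{p^+}(\Omega)^n,
\]
and
\begin{align}
\norm F_{p,\Omega\setminus\Omega^\circ}+\norm{\nabla U}_{p,\Omega\setminus\Omega^\circ}&\lesssim\norm{\nabla u}_{p,\Omega(7d\eps)},\label{ra}\\
\norm{F-\cF_j\nabla u}_{p,Q_j}&\lesssim\eps\norm{\nabla u}_{p,Q_j^*},\label{rb}\\
\norm{\nabla U-(I+(\nabla_yN)^{(j)})[\nabla u]_j}_{p,Q_j}&\lesssim o_j(\nabla u)+\eps\norm{\nabla u}_{p,Q_j^*}.\label{rc}
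\end{align}
\end{lem}

\begin{proof}
Let $\xi_k=[\nabla u]_k$ and $Y_l=\eps\sum_{m,k}\partial_m(\varphi_k\Psi_{lm}^{(k)}\xi_k)$. Since $\Psi$ is skew and $\varphi_k$ is supported in $\Omega$, we have $(Y,\nabla\phi)=0$. So we may take $F=A^\eps\nabla U-A^0\nabla u-Y$. Now
\begin{equation}\label{gradU}
\nabla U=\nabla u+\sum_k\varphi_k(\nabla_yN)^{(k)}\xi_k+\eps\sum_k\nabla\varphi_k\otimes N^{(k)}\xi_k,
\end{equation}
and \eqref{psi} gives
\begin{align*}
F={}&(A^\eps-A^0)(\nabla u-\cG\nabla u)+\eps\sum_{k,m}\bigl\{(A^\eps_{lm}N^{(k)}-\Psi^{(k)}_{lm})\xi_k\,\partial_m\varphi_k\bigr\}_{l=1}^d\\
&+\sum_k\varphi_k\bigl((A^\eps-A^{(k)})(I+(\nabla_yN)^{(k)})-A^0+A^0(\eps k)\bigr)\xi_k .
\end{align*}
We have $\eps\abs{\nabla\varphi_k}\lesssim1$ and $\norm{\Phi(\cdot/\eps)\xi_k}_{p,Q_k^*}\lesssim\norm\Phi_{p,\T^d}\norm{\nabla u}_{p,Q_k}$ for periodic $\Phi$. This yields \eqref{ra}.

On $Q_j$, the last sum in $F$ has norm $\lesssim\eps\norm{\nabla u}_{p,Q_j^*}$, because $A$ and $A^0$ are Lipschitz. Replacing $A^\eps$, $N^{(k)}$ and $\Psi^{(k)}$ by $A^{(j)}$, $N^{(j)}$ and $\Psi^{(j)}$ in the other sum causes an error of the same size. This proves \eqref{rb}. For \eqref{rc}, replace $N^{(k)}$ by $N^{(j)}$ in \eqref{gradU}, then replace $\nabla u$ and $\xi_k$ by $\xi_j$, and use $\sum_k\varphi_k=1$ on $Q_j$.
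\end{proof}

In particular,
\begin{equation}\label{res}
\abs{r_u(\phi)}\lesssim E_p(u)\norm\phi_{1,p^+},
\end{equation}
where
\[
E_p(u)=\norm{\nabla u}_{p,\Omega(7d\eps)}+\Bigl(\sum_jo_j(\nabla u)^p\Bigr)^{1/p}+\eps\norm{\nabla u}_p .
\]
Since $o_j(w)^p\lesssim\eps^{-d}\iint_{Q_j^*\times Q_j^*}\abs{w(x)-w(z)}^p\,dx\,dz$, the middle term is $\lesssim\omega_p(\nabla u;3d\eps)$. Thus $E_p(u)\to0$ as $\eps\to0$ for every fixed $u$.

\begin{lem}\label{Lell}
Under \textup{(A1)} and \textup{(A2)}, the operator $\cA^0-\mu$ is bounded below, and $\abs{\mathfrak a(x,\xi)^{-1}}\lesssim\abs\xi^{-2}$ for $x\in\overline\Omega$ and real $\xi\ne0$. If \textup{(A2$^+$)} also holds, then $\cA^0-\mu$ is an isomorphism.
\end{lem}

\begin{proof}
For $u\in\sW$, (A1) and \eqref{res} give $\norm U_{1,p}\lesssim\norm{(\cA^0-\mu)u}+E_p(u)$. Since $U\to u$ in $L_p$, we get $\norm u_{1,p}\lesssim\norm{(\cA^0-\mu)u}$. Under (A2$^+$) the adjoint is bounded below too, which proves the last claim.

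Now take $u=t^{-1}e^{it\xi\cdot x}\psi$ with $\abs\xi=1$ and $\psi\in C_c^\infty(\Omega)^n$. Then
\[
(\cA^0-\mu)u=-i\xi\cdot\nabla\bigl(e^{it\xi\cdot x}\mathfrak a(\cdot,\xi)\psi\bigr)+e^{it\xi\cdot x}(\psi_1+t^{-1}\psi_2),
\]
where $\psi_1$ and $\psi_2$ are bounded, compactly supported and independent of $t$. The last term tends to zero in $(W_{p^+}^1)^*$ as $t\to\infty$. Hence $\norm\psi_p\lesssim\norm{\mathfrak a(\cdot,\xi)\psi}_p$ for all $\psi$, and the bound on the symbol follows.
\end{proof}

So $\cA^0$ is elliptic with Lipschitz coefficients, and interior Calder\'on--Zygmund regularity applies. Let $1<r<\infty$, and let $B$ be a ball of radius $t\le1$ with $2B\subset\Omega$. Subtracting an affine function from $u$ in the standard estimate, we have
\begin{equation}\label{int}
\norm{\nabla^2u}_{r,B}\lesssim t^{-1}\inf_\xi\norm{\nabla u-\xi}_{r,2B}+\norm{\nabla u}_{r,2B}+\norm{\Div A^0\nabla u}_{r,2B}
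\end{equation}
whenever the right-hand side is finite.

\section{Main results}

For $0<t\le1$, put
\[
\theta_{s,p}(t)=t^{1/p}\Bigl(1+\int_t^1r^{s-1/p-1}dr\Bigr)\approx
\begin{cases}t^s,&s<1/p,\\t^{1/p}\ln(e/t),&s=1/p,\\t^{1/p},&s>1/p.\end{cases}
\]

\begin{thm}\label{T1}
Assume \textup{(A1)--(A3)}, and let $r\ge p$ be such that $W_p^1(\R^d)\subset L_r(\R^d)$. Then, for $f\in L_p(\Omega)^n$,
\begin{equation}\label{m1}
\norm{(\cR^\eps-\cR^0-\eps\cK^\eps\cR^0)f}_{1,p}+\norm{(\cR^\eps-\cR^0)f}_r\lesssim\theta_{s,p}(\eps)\norm f_p .
\end{equation}
If \textup{(A2$^+$)} and \textup{(A3$^+$)} also hold, then
\begin{equation}\label{m2}
\norm{(\cR^\eps-\cR^0)f}_p\lesssim\theta_{s,p}(\eps)\,\theta_{s^+,p^+}(\eps)\norm f_p .
\end{equation}
The constants depend on $d$, $n$, $\mu$, $\Omega$, the exponents, the $C^{0,1}$-norms of $A$ and of the cell solutions, and the constants in the assumptions.
\end{thm}

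The next theorem requires neither (A3) nor symmetry. To include boundary data, we associate with any $u\in W_p^1(\Omega)^n$ the function $u_\eps$ determined by
\begin{equation}\label{ue}
u_\eps-u\in\sW,\qquad a^\eps(u_\eps,\phi)=a^0(u,\phi)\quad\text{for all }\phi\in\sW^+.
\end{equation}
Thus $u_\eps$ solves the oscillating problem with the data of $u$. If $u=\cR^0f$, then $u_\eps=\cR^\eps f$. Put
\[
M_\eps(u)=\eps^{-1/2}\norm{\nabla u}_{2,\Omega(\eps)}+\norm u_{1,2}+\norm{\Div A^0\nabla u}_q .
\]

\begin{thm}\label{T2}
Let $\Omega$ be a bounded Lipschitz domain, and assume \textup{(A1)}, \textup{(A2)} and \textup{(A2$^+$)} with $p=2$. Let $M_\eps(u)<\infty$, $g\in L_q(\Omega)^n$ and $v=(\cR^0)^+g$. Then
\begin{align}
\norm{u_\eps-u-\eps\cK^\eps u}_{1,2}&\lesssim\eps^{1/2}M_\eps(u),\label{m3}\\
\abs{(u_\eps-u,g)}&\lesssim\eps M_\eps(u)M^+_\eps(v).\label{m4}
\end{align}
The constants depend on $d$, $n$, $\mu$, the diameter and Lipschitz character of $\Omega$, the $C^{0,1}$-norms of $A$, $N$ and $N^+$, and the constant in \textup{(A1)}.
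\end{thm}

\begin{cor}\label{C1}
If $\Omega$ is a bounded Lipschitz domain and $p=2$, then Theorem~\ref{T1} holds with $\theta_{1/2,2}(\eps)$ replaced by $(\eps\ln(e/\eps))^{1/2}$. In particular, the rate in \eqref{m2} is $\eps\ln(e/\eps)$ when $s=s^+=1/2$.
\end{cor}

The logarithm disappears in the following two cases.

\smallskip
\noindent\textbf{(D)} $\sW=\sW^+=\mathring H^1(\Omega)^n$, and $\mathfrak a(x,\xi)$ is Hermitian with $\mathfrak a(x,\xi)\ge c\abs\xi^2$, $c>0$.

\noindent\textbf{(N)} $\sW=\sW^+=H^1(\Omega)^n$, and $A^0(x)$ is Hermitian with $A^0(x)\ge c>0$.
\smallskip

In case (D), $h$ denotes Dirichlet data and $\norm h_\partial$ is its norm in $H^1(\partial\Omega)$. In case (N), $h$ denotes conormal data and $\norm h_\partial$ is its norm in $L_2(\partial\Omega)$.

\begin{thm}\label{T3}
In the setting of Theorem~\ref{T2}, assume \textup{(D)} or \textup{(N)}. Let $u_\eps$ and $u_0$ solve the oscillating and effective problems with right-hand side $f\in L_q(\Omega)^n$ and boundary data $h$. Then
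\[
\norm{u_\eps-u_0}_{q^+}+\eps^{1/2}\norm{u_\eps-u_0-\eps\cK^\eps u_0}_{1,2}\lesssim\eps\bigl(\norm f_q+\norm h_\partial\bigr).
\]
The constant depends on $c$ and on the quantities listed in Theorem~\ref{T2}.
\end{thm}

For real scalar equations, the rate $\eps$ holds in every $L_r$ to which $\nabla u_0$ belongs. No uniform $W_r^1$-estimate for $\cA^\eps$ is needed.

\begin{thm}\label{T4}
Let $\Omega$ be a bounded Lipschitz domain, let $n=1$, and let $A$ be real with $A\xi\cdot\xi\ge c\abs\xi^2$, $c>0$. Consider the Dirichlet problem with $\mu\le0$, or the Neumann problem with $\mu<0$ and symmetric $A^0$. If $q^+\le r<\infty$ and $1/r_*=1/r+1/d$, then
\[
\norm{(\cR^\eps-\cR^0)f}_r\lesssim\eps\bigl(\norm{\nabla\cR^0f}_r+\norm f_{r_*}\bigr).
\]
\end{thm}

Let $r_d=4$ if $d=2$, and $r_d=3$ if $d\ge3$.

\begin{cor}\label{C2}
In the setting of Theorem~\ref{T4}, $\norm{\cR^\eps-\cR^0}_{L_r\to L_r}\lesssim\eps$ for $r_d^+\le r\le r_d$.
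\end{cor}

The last theorem collects the lower bounds. In all of them $n=1$, $\mu=0$, and $A=A(y)$ is smooth and uniformly elliptic.

\begin{thm}\label{T5}
\textup{(a)} For any $p\in(1,\infty)$ and $s,s^+\in(0,1]$, there is a problem satisfying all the hypotheses of Theorem~\ref{T1} such that
\[
\norm{\cR^\eps-\cR^0}_{L_p\to L_p}\gtrsim\eps^{\min(s,1/p)+\min(s^+,1/p^+)}
\]
along a sequence $\eps\to0$.

\textup{(b)} For any $\kappa\in(0,1)$, there is a complex $A$ such that the Dirichlet problem on $(0,1)^2$ has $\norm{\cR^\eps-\cR^0}_{L_2\to L_2}\gtrsim\eps^\kappa$ for small $\eps$.

\textup{(c)} There is a mixed Dirichlet--Neumann problem on a smooth planar domain, with real symmetric $A$, such that $\norm{\cR^\eps-\cR^0}_{L_2\to L_2}\approx\eps\abs{\ln\eps}$ for small $\eps$.

\textup{(d)} For any $r\in(1,\infty)\setminus[r_d^+,r_d]$, there is a Dirichlet problem on a bounded Lipschitz domain in $\R^d$, with real symmetric $A$, for which the bound in Corollary~\ref{C2} fails.
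\end{thm}

\section{Examples}

\subsection{Strongly elliptic operators}\label{S71}
Let $\Omega$ be a bounded Lipschitz domain, $p=2$ and $\sW=\sW^+$. Suppose that, for all small $\eps$,
\begin{equation}\label{gard}
\Re(A^\eps\nabla u,\nabla u)\ge c\norm{\nabla u}_2^2-C\norm u_2^2,\qquad u\in\sW.
\end{equation}
Then (A1) holds for $\mu$ outside a sector, and (A2) and (A2$^+$) hold as well, see \cite[Section~7.1]{Se20}. By \eqref{res}, $a^\eps(U,U)\to a^0(u,u)$, so $A^0$ inherits \eqref{gard}. Thus (D) covers the Dirichlet problem for every Hermitian system satisfying \eqref{gard}, including elasticity. It also covers every real scalar equation, symmetric or not. Condition (N) holds when $A$ is Hermitian and uniformly positive.

Next let $\Omega$ be $C^{1,1}$, and let $A$ be real, symmetric and positive, with $n=1$. Impose the Dirichlet condition on a $C^{1,1}$ submanifold of $\partial\Omega$ with boundary, and the Neumann condition elsewhere. By \cite{Sav97}, (A3) and (A3$^+$) hold with $s=s^+=1/2$. Corollary~\ref{C1} gives the rates $(\eps\abs{\ln\eps})^{1/2}$ in $H^1$ and $\eps\abs{\ln\eps}$ in $L_2$, in place of $\eps^{1/4}$ and $\eps^{1/2}$ in \cite{Se20}.

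\subsection{Lower bounds}
Here we prove Theorem~\ref{T5}. Most of the examples are small perturbations of a constant coefficient.

\begin{lem}\label{Lpert}
Let $A_*$ be a constant matrix such that $-\Div A_*\nabla\colon\sW\to(\sW^+)^*$ is an isomorphism. Let $u$ and $v$ solve this problem and its adjoint with right-hand sides $f\in L_p$ and $g\in L_{p^+}$. Let $b(y)$ be a smooth periodic real symmetric matrix with zero mean and divergence-free rows. Suppose that, for $\eps$ in some set,
\[
E_p(u)E_{p^+}(v)\lesssim\varkappa(\eps)\lesssim\abs{(b^\eps\nabla u,\nabla v)}.
\]
Then, for small fixed $\tau>0$, the coefficient $A=A_*+\tau b$ satisfies \textup{(A1)}, \textup{(A2)} and \textup{(A2$^+$)} with $\mu=0$ and $A^0=A_*$, and $\norm{\cR^\eps-\cR^0}_{L_p\to L_p}\gtrsim\varkappa(\eps)$ for these $\eps$.
\end{lem}

\begin{proof}
We have $N=N^+=0$ and $A^0=A_*$, and (A1) follows from a Neumann series. Applying \eqref{res} to $A_*+b$ gives $\abs{(b^\eps\nabla u,\nabla\phi)}\lesssim E_p(u)\norm\phi_{1,p^+}$. The same bound for $v$ shows that $v_\eps=(\cR^\eps)^+g$ satisfies $\norm{v_\eps-v}_{1,p^+}\lesssim\tau E_{p^+}(v)$. Hence
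\[
(\cR^\eps f-u,g)=-\tau(b^\eps\nabla u,\nabla v_\eps)=-\tau(b^\eps\nabla u,\nabla v)+O(\tau^2\varkappa(\eps)),
\]
uniformly for small $\tau$.
\end{proof}

In the first two examples, $\zeta\in C_c^\infty(B_1(0))$ is radial and equals $1$ near the origin.

\begin{proof}[Proof of Theorem~\ref{T5}(b)]
For $K>1$, let $A_*$ be the symmetric matrix with
\[
\Div A_*\nabla=(\partial_2-iK\partial_1)(\partial_2+i\partial_1).
\]
Its Hermitian part is $\diag(K,1)$. Put $z_1=x_1+iKx_2$, $z_2=x_1-ix_2$ and
\[
S=z_1^\lambda-z_2^\lambda,\qquad\lambda=\frac{2\pi i}{\ln K+i\pi}.
\]
Then $\Div A_*\nabla S=0$ in the first quadrant, and $S$ vanishes on both of its sides. Choose $K$ so that $\Re\lambda=2\pi^2/(\pi^2+\ln^2K)$ equals $\kappa/2$. Take $u=\zeta S$ and $v=\bar u$; the corresponding $f$ and $g$ are bounded. From $\abs{\nabla^mu}\lesssim\abs x^{\kappa/2-m}$ and Poincar\'e's inequality, we get $E_2(u)=E_2(v)\lesssim\eps^{\kappa/2}$.

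Let $\psi\in C_c^\infty((0,1)^2)$ be real and extended periodically, and let $b$ be the cofactor matrix of $\nabla^2\psi$. Since $\psi(x/\eps)$ vanishes near the axes, two integrations by parts give
\begin{align*}
(b^\eps\nabla u,\nabla v)&=-2\eps^2\int_\Omega\psi(x/\eps)\det\nabla^2u\,dx\\
&=-2\eps^{2\lambda}\int_{(0,1)^2}\psi(y)\sum_{k_1,k_2\ge0}\det\nabla^2S(y+k)\,dy+O(\eps^2).
\end{align*}
Here $\det\nabla^2S$ is a nonzero multiple of $z_1^{\lambda-2}z_2^{\lambda-2}$. So the series converges, and its sum is continuous on $(0,1)^2$ and unbounded as $y\to0$. We can therefore choose $\psi$ so that the integral is nonzero. Lemma~\ref{Lpert} applies with $\varkappa(\eps)=\eps^\kappa$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T5}(c)]
Take a smooth bounded $\Omega$ for which $\Omega\cap B_1(0)$ is the upper half-disk. Impose the Dirichlet condition on a closed arc that meets $B_1(0)$ in $[0,1)\times\{0\}$. Let
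\[
A_*=I,\qquad b=\diag(\sin2\pi y_2,0),\qquad u=v=\zeta\Im(x_1+ix_2)^{1/2}.
\]
Then $u$ solves the mixed problem with a bounded right-hand side, and $E_2(u)^2\lesssim\eps\abs{\ln\eps}$. Near the origin, $(\partial_1u)^2=(1-x_1/\abs x)/(8\abs x)$. Hence $\int(\partial_1u(x_1,t))^2dx_1$ differs from $\frac14\ln(1/t)$ by a Lipschitz function of $t\in(0,1]$. Integration by parts gives
\[
(b^\eps\nabla u,\nabla u)=\frac\eps{8\pi}\int_0^1\frac{1-\cos(2\pi t/\eps)}t\,dt+O(\eps)=\frac{\eps\abs{\ln\eps}}{8\pi}+O(\eps).
\]
Lemma~\ref{Lpert} gives the lower bound, and Section~\ref{S71} gives the upper one.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T5}(d)]
Let $A$ be diagonal with entries $(1+\tau\cos2\pi y_l)^{-1}$, where $0<\tau<1$. Then $A^0=I$ and $\nabla_yN=\diag(\tau\cos2\pi y_l)$. Let $u=\cR^0f$ solve the Dirichlet problem. By \eqref{res} and \eqref{rc}, $\nabla(u_\eps-u)-\nabla_yN(\cdot/\eps)\nabla u\to0$ in $L_{2,\mathrm{loc}}$. So, for $\psi\in C_c^\infty(\Omega)$,
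\[
\frac{2\pi}\eps\int(u_\eps-u)\psi\sin\frac{2\pi x_l}\eps\,dx=\int\partial_l\bigl((u_\eps-u)\psi\bigr)\cos\frac{2\pi x_l}\eps\,dx\to\frac\tau2\int\psi\,\partial_lu\,dx.
\]
Consequently,
\begin{equation}\label{nec}
\norm{\nabla u}_r\lesssim\liminf_{\eps\to0}\eps^{-1}\norm{u_\eps-u}_r,\qquad1<r<\infty.
\end{equation}
For $r>r_d$, there are a bounded Lipschitz domain and $f\in C^\infty(\overline\Omega)$ with $\nabla u\notin L_r$ \cite[Theorem~A]{JK95}. This proves (d) for $r>r_d$, and the case $r<r_d^+$ follows by duality.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T5}(a)]
If $s\ge1/p$ and $s^+\ge1/p^+$, use \eqref{nec} on a disk, with $\tau$ so small that (A1) holds. Otherwise we may assume, by duality, that $s^+<1/p^+$.

Let $\Omega=(0,1)^2$, $z=x_1+ix_2$, $n_k=4^k$ and $m_k=2\cdot4^k$. Let $\eta(x_2)$ be smooth, equal to $1$ near $0$ and to $0$ near $1$. Put
\[
u_*=\eta\Bigl(1+\sum_{k\ge1}n_k^{-s-1/p^+}e^{2\pi in_kz}\Bigr),\qquad
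v_*=\eta\Bigl(1+\sum_{k\ge1}m_k^{-s^+-1/p}e^{2\pi im_kz}\Bigr),
\]
and omit the series in $u_*$ if $s\ge1/p$. The $k$th term of that series has $W_p^1$-norm $O(n_k^{-s})$ and $W_p^2$-norm $O(n_k^{1-s})$. Thus $u_*\in\Lambda_p^{1+s}$, and likewise $v_*\in\Lambda_{p^+}^{1+s^+}$. Both $\Delta u_*$ and $\Delta v_*$ are smooth on $\overline\Omega$.

Let $\sW$ be spanned by $u_*$ and the $W_p^1$-functions that are periodic in $x_1$ and vanish at $x_2=0,1$. Define $\sW^+$ in the same way from $v_*$. Let $\cR_D$ be the inverse of $-\Delta$ with these periodic and Dirichlet conditions. By reflection, it gains two derivatives in every $L_r$-scale, $1<r<\infty$.

The harmonic functions $\tilde u=u_*+\cR_D\Delta u_*$ and $\tilde v=v_*+\cR_D\Delta v_*$ share only the zeroth Fourier mode in $x_1$, and that mode is $1-x_2$. So $(\nabla\tilde u,\nabla\tilde v)=1$. It follows that $-\Delta\colon\sW\to(\sW^+)^*$ has the inverse
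\[
\cR^0f=\cR_Df+(f,\tilde v)\tilde u,
\]
and that (A3) and (A3$^+$) hold.

Take $A_*=I$, $b=\diag(0,\cos2\pi y_1)$ and $v=v_*$. If $s<1/p$, take $u=u_*$ and $\eps=1/n_k$. If $s\ge1/p$, take $u=x_2\eta e^{2\pi ix_1}$ and $\eps=1/(m_k-1)$. On $x_2=0$, the function $\partial_2u$ has no frequency in common with $v_*$, and $\partial_2v$ has none in common with $u_*$. Hence $u=\cR^0(-\Delta u)$ and $v=(\cR^0)^+(-\Delta v)$.

By Lemma~\ref{LA1}, $E_p(u)E_{p^+}(v)\lesssim\varkappa(\eps)=\eps^{\min(s,1/p)+s^+}$. Only frequencies that differ by $1/\eps$ interact in $(b^\eps\nabla u,\nabla v)$. In the first case these are the pair $(n_k,m_k)$, whose contribution has modulus $\approx\eps^{s+s^+}$, and the pair $(n_k,0)$, whose contribution is exponentially small. In the second case the only pair is $(1,m_k)$, and its contribution has modulus $\approx\eps^{1/p+s^+}$. Lemma~\ref{Lpert} finishes the proof.
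\end{proof}

\section{Proof of the main results}

\subsection{The duality identity}
Let $u\in W_p^1(\Omega)^n$, and let $u_\eps$ be given by \eqref{ue}. Then $u_\eps-U\in\sW$ and $a^\eps(u_\eps-U,\phi)=-r_u(\phi)$ for $\phi\in\sW^+$. By (A1) and \eqref{res},
\begin{equation}\label{en}
\norm{u_\eps-U}_{1,p}\lesssim E_p(u).
\end{equation}
Under (A2$^+$), the interior part of the error is described by the form
\[
\cI(w,w^+)=\sum_j\bigl(\cF_jw,(I+(\nabla_yN^+)^{(j)})[w^+]_j\bigr)_{Q_j}.
\]
By \eqref{Fj},
\begin{equation}\label{Ib}
\abs{\cI(w,w^+)}\lesssim\sum_jo_j(w)\norm{w^+}_{p^+,Q_j}.
\end{equation}

\begin{lem}\label{Ldual}
Assume \textup{(A1)}, \textup{(A2)} and \textup{(A2$^+$)}. If $g\in\sW^*$ and $v=(\cR^0)^+g$, then
\[
\abs{(u_\eps-U,g)+\cI(\nabla u,\nabla v)}\lesssim E_p(u)E_{p^+}(v)+\eps\norm u_{1,p}\norm v_{1,p^+}.
\]
\end{lem}

\begin{proof}
Let $v_\eps=(\cR^\eps)^+g$ and $V=v+\eps(\cK^\eps)^+v$, where $(\cK^\eps)^+$ is built from $N^+$. Then
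\[
(u_\eps-U,g)=-r_u(v_\eps)=-r_u(v_\eps-V)+\eps\mu(\cK^\eps u,V)-(F,\nabla V).
\]
The first term is $O(E_p(u)E_{p^+}(v))$, by \eqref{res} and the adjoint version of \eqref{en}. The second is $O(\eps\norm u_{1,p}\norm v_{1,p^+})$. By \eqref{ra}, the part of $(F,\nabla V)$ over $\Omega\setminus\Omega^\circ$ is $O(E_p(u)E_{p^+}(v))$.

On $Q_j$, replace $F$ by $\cF_j\nabla u$ and $\nabla V$ by $(I+(\nabla_yN^+)^{(j)})[\nabla v]_j$. By \eqref{Fj}, \eqref{rb} and \eqref{rc}, the error is at most a constant times
\[
o_j(\nabla u)\,o_j^+(\nabla v)+\eps\norm{\nabla u}_{p,Q_j^*}\norm{\nabla v}_{p^+,Q_j^*}.
\]
It remains to sum over $j$ using H\"older's inequality.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T1}]
Let $u=\cR^0f$ with $\norm f_p=1$, and write $\theta=\theta_{s,p}$ and $\theta^+=\theta_{s^+,p^+}$. By Lemma~\ref{LA1} and (A3), $E_p(u)\lesssim\theta(\eps)+\eps^s\lesssim\theta(\eps)$. The Sobolev embeddings on $\T^d$ and $\R^d$ give
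\[
\eps\norm{\cK^\eps u}_r\lesssim\eps\norm{\cG\nabla u}_r\lesssim\eps\norm{\cG\nabla u}_{1,p}\lesssim E_p(u).
\]
Together with \eqref{en}, this proves \eqref{m1}.

Now let $\norm g_{p^+}=1$ and $v=(\cR^0)^+g$. We have $\abs{\eps(\cK^\eps u,g)}\lesssim\eps\le\theta(\eps)\theta^+(\eps)$. So, by Lemma~\ref{Ldual}, only $\cI(\nabla u,\nabla v)$ remains to be estimated. Use \eqref{Ib} and $o_j(\nabla u)\lesssim\eps\norm{\nabla^2u}_{p,Q_j^*}$. Group the cubes according to the dyadic number $t\in[\eps,1]$ for which $\min(\delta(\eps j),1)\approx t$. Lemma~\ref{LA1} and the fact that $t^{-1/p^+}\theta^+(t)$ is nonincreasing yield
\[
\abs{\cI(\nabla u,\nabla v)}\lesssim\eps\sum_tt^{s-1}\theta^+(t)\le\theta^+(\eps)\,\eps^{1/p}\sum_tt^{s-1/p}\lesssim\theta(\eps)\theta^+(\eps).\qedhere
\]
\end{proof}

\subsection{The interior part on a Lipschitz domain}
For the rest of this section, $\Omega$ is a bounded Lipschitz domain and $p=2$. For fields $w=(w_1,\dots,w_d)$ with $w_l\in\C^n$, define
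\[
Pw=\sum_lP_l(x)\partial_lw=\Bigl(\{\partial_lw_m-\partial_mw_l\}_{l,m},\ \sum_{l,m}A^0_{lm}\partial_lw_m\Bigr).
\]
By Lemma~\ref{Lell}, the symbol $P(x,\xi)=\sum P_l(x)\xi_l$ is uniformly injective for $\abs\xi=1$. Its left inverse $\Pi=(P^*P)^{-1}P^*$ is smooth, odd and homogeneous of degree $-1$ in $\xi$, and all its $\xi$-derivatives are Lipschitz in $x$. Also,
\begin{equation}\label{Pu}
\abs{P\nabla u}\lesssim\abs{\Div A^0\nabla u}+\abs{\nabla u}.
\end{equation}

The first lemma shows that the single layer $\Omega(\eps)$ controls $\nabla u$ on all of $\Sigma=\{\delta>\eps\}$.

\begin{lem}\label{Ldec}
Let $0<\eps\le1$ and $M=M_\eps(u)<\infty$. Then $\nabla u=w'+w''$ on $\Sigma$, where $w'\in C^\infty(\Sigma)$, $w''\in W_q^1(\R^d)$ and
\begin{equation}\label{d1}
\norm{w''}_{1,q,\R^d}+\norm{Pw'}_{q,\Sigma}+\norm{\delta^{1/2}\nabla w'}_{2,\Sigma}+\norm{\delta\nabla w'}_{q^+,\Sigma}\lesssim M.
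\end{equation}
Moreover, for $\nu\in\fM$ and $\eps\le t\lesssim1$,
\begin{gather}
\norm{\nabla u}_{q^+,\Sigma}+\norm{\nabla u}_{L_2(\Sigma;\nu)}\lesssim M,\label{d2}\\
\norm{\nabla u}_{2,\Omega(t)}\lesssim t^{1/2}M,\qquad\norm{\nabla w'}_{1,2,\{\delta>t\}}\lesssim t^{-3/2}M.\label{d3}
\end{gather}
\end{lem}

\begin{proof}
It is enough to decompose $\zeta\nabla u$ for each member $\zeta$ of the partition of unity. By \eqref{int}, $\nabla u\in W^1_{q,\mathrm{loc}}(\Omega)$, and the piece supported inside $\Omega$ can be put into $w''$.

Let $\zeta$ be supported in a chart $B$. By Fubini's theorem, there is $\tau\in(\eps/4,\eps/2)$ such that $\norm{\zeta\nabla u}_{2,\partial D_\tau}\lesssim M$, where $D_\tau=D+\tau e_d$. The function $W=1_{D_\tau}\zeta\nabla u$ has compact support in $\Omega$, and by \eqref{Pu},
\[
PW=G+h\,d\sigma,\qquad\norm W_q+\norm G_q+\norm h_{2,\partial D_\tau}\lesssim M,
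\]
where $\sigma$ is the surface measure on $\partial D_\tau$.

Expand $\Pi$ in odd spherical harmonics:
\[
\Pi(x,\xi)=\sum_\alpha c_\alpha(x)Y_\alpha(\xi/\abs\xi)\abs\xi^{-1}.
\]
The norms $\norm{c_\alpha}_{C^{0,1}}$ decay faster than any power of $\alpha$. The Fourier multiplier $\cT_\alpha$ with symbol $-iY_\alpha(\xi/\abs\xi)\abs\xi^{-1}$ is an operator of the type in (F2) and (F3), with constants that grow polynomially in $\alpha$. So all the series below converge. Extend $c_\alpha$ and $P_l$ to bounded Lipschitz functions on $\R^d$. Since $\Pi P=I$, we have $W=\sum_{\alpha,l}c_\alpha P_l\cT_\alpha\partial_lW$ in $\Omega$. Apply the identity
\[
c\,\cT\partial_lW=\cT(c\,\partial_lW)+[c,\cT\partial_l]W+\cT((\partial_lc)W)
\]
with $c=c_\alpha P_l$. This gives $W=W'+W''$ in $\Omega$, where
\begin{align*}
W'&=\sum_\alpha\cT_\alpha(c_\alpha h\,d\sigma),\\
W''&=\sum_\alpha\cT_\alpha(c_\alpha G)+\sum_{\alpha,l}\bigl([c_\alpha P_l,\cT_\alpha\partial_l]W+\cT_\alpha(\partial_l(c_\alpha P_l)\,W)\bigr).
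\end{align*}
By (F2), $\norm{W''}_{1,q,2B}\lesssim M$. The function $W'$ satisfies \eqref{layer} on $D_\tau$ with $M$ on the right. On $2B\cap\Sigma\subset D_\tau$ we have $\delta_{D_\tau}\approx\delta$.

Multiply $W'$ and $W''$ by a function in $C_c^\infty(2B)$ that equals $1$ on $B$, and sum over the charts. This defines $w'$ and $w''$. The bound on $Pw'=P\nabla u-Pw''$ comes from \eqref{Pu}. The other bounds in \eqref{d1} and \eqref{d2}, and the second bound in \eqref{d3}, follow from \eqref{layer}, (F1) and the embedding $W_q^1\subset L_{q^+}$. For the first bound in \eqref{d3}, apply \eqref{d2} to $t^{-1}1_{\Omega(t)}dx$, and use the definition of $M$ on $\Omega(\eps)$.
\end{proof}

The second lemma provides the cancellation. It adapts the integration by parts of \cite{Dah86} to the operator $P$.

\begin{lem}\label{Lbil}
Let $S$ be a Lipschitz tensor supported in a chart $B$, let $\rho$ be as in \textup{(F4)}, and let $t>0$. Suppose that $w\in W_r^1$ and $w^+\in W^1_{r^+}$ near $\overline B\cap\{\rho\ge t\}$ for some $r\in(1,\infty)$. Then, uniformly in $t$,
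\begin{multline*}
\abs{(S\nabla w,w^+)_{\{\rho>t\}}}\\
\lesssim\int_{B\cap\{\rho>t\}}\Bigl(\abs{Pw}\abs{w^+}+\rho\abs{\nabla w}\bigl(\abs{\nabla w^+}+(1+\abs{\nabla^2\rho})\abs{w^+}\bigr)\Bigr)dx.
\end{multline*}
\end{lem}

\begin{proof}
Put $J_{lm}=\partial_l\rho\,\partial_mw-\partial_m\rho\,\partial_lw$ and $\dot w=\sum_l\partial_l\rho\,\partial_lw$. Then
\[
\abs{\nabla\rho}^2\partial_mw=\partial_m\rho\,\dot w+\sum_l\partial_l\rho\,J_{lm}.
\]
Multiply by $P_m$, sum over $m$ and apply $\Pi(x,\nabla\rho)$. This expresses $\dot w$, and hence $\nabla w$, in terms of $Pw$ and the $J_{lm}$:
\[
\nabla w=C_0Pw+\sum_{l,m}C_{lm}J_{lm},\qquad\abs{C_0}+\abs{C_{lm}}\lesssim1,\quad\abs{\nabla C_{lm}}\lesssim1+\abs{\nabla^2\rho}.
\]
The term $C_0Pw$ accounts for $\abs{Pw}\abs{w^+}$. For the others, let $\psi=C_{lm}^*S^*w^+$ and $H=(\rho-t)_+$, so that $\nabla H=1_{\{\rho>t\}}\nabla\rho$. When we integrate by parts to move the derivative off $H$, the second derivatives of $w$ cancel:
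\[
(J_{lm},\psi)_{\{\rho>t\}}=(H\partial_lw,\partial_m\psi)-(H\partial_mw,\partial_l\psi).
\]
This holds for smooth $w$, and in general by density. Since $0\le H\le\rho$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T2}]
Write $M=M_\eps(u)$, $M^+=M_\eps^+(v)$ and $w^+=\nabla v$. Apply Lemma~\ref{Ldec} to $u$ and to $v$. The Poincar\'e and Sobolev--Poincar\'e inequalities give
\begin{equation}\label{oo}
o_j(w')\lesssim\eps\norm{\nabla w'}_{2,Q_j^*},\qquad o_j(w'')\lesssim\eps^{1/2}\norm{\nabla w''}_{q,Q_j^*}.
\end{equation}
Since $q<2$ and $\norm{\nabla w'}_{2,\Sigma}\lesssim\eps^{-1/2}M$, these bounds and \eqref{d3} show that $E_2(u)\lesssim\eps^{1/2}M$. So \eqref{m3} follows from \eqref{en}. Likewise $E_2(v)\lesssim\eps^{1/2}M^+$.

Next, $H^1(\T^d)\subset L_{q^+}(\T^d)$, and so $\norm{\cK^\eps u}_{q^+}\lesssim\norm{\nabla u}_{q^+,\Sigma}\lesssim M$. Also $\norm g_q\lesssim M^+$. By Lemma~\ref{Ldual}, the bound \eqref{m4} now reduces to
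\[
\abs{\cI(w',w^+)}+\abs{\cI(w'',w^+)}\lesssim\eps MM^+.
\]
For $w''$, this follows from \eqref{Ib}, \eqref{oo}, \eqref{d2} and $\norm{w^+}_{2,Q_j}\le\eps^{1/2}\norm{w^+}_{q^+,Q_j}$.

For $w'$, let $Z_j=[\nabla w']_j$, and compare $w'$ with an affine function of gradient $Z_j$. By \eqref{Fj} and Poincar\'e's inequality,
\[
\norm{\cF_jw'-\eps\Theta^{(j)}Z_j}_{2,Q_j}\lesssim\eps^2\norm{\nabla^2w'}_{2,Q_j^*}.
\]
Since $Q_j$ is a full period, the definition of $T$ gives
\[
\bigl(\Theta^{(j)}Z_j,(I+(\nabla_yN^+)^{(j)})[w^+]_j\bigr)_{Q_j}=(T(\eps j)Z_j,w^+)_{Q_j}.
\]
Replace $T(\eps j)Z_j$ by $T\nabla w'$, and group the cubes by the dyadic size $t\ge\eps$ of $\delta$. By \eqref{d3},
\begin{align*}
\abs{\cI(w',w^+)-\eps(T\nabla w',w^+)_{\Omega^\circ}}&\lesssim\eps^2\sum_j\norm{\nabla w'}_{1,2,Q_j^*}\norm{w^+}_{2,Q_j}\\
&\lesssim\eps^2\sum_tt^{-3/2}t^{1/2}MM^+\lesssim\eps MM^+.
\end{align*}

It remains to prove that $\abs{(\zeta T\nabla w',w^+)_{\Omega^\circ}}\lesssim MM^+$ for each member $\zeta$ of the partition of unity. If $\zeta$ is supported in $\Omega$, this is immediate from \eqref{d1}. In a chart $B$, choose $t\approx\eps$ so that $\overline B\cap\{\rho\ge t\}\subset\Omega^\circ$. The rest of $B\cap\Omega^\circ$ lies in $\Sigma\cap\Omega(C\eps)$ and contributes $O(\eps^{-1/2}M\cdot\eps^{1/2}M^+)$.

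On $\{\rho>t\}$, apply Lemma~\ref{Lbil} with $S=\zeta T$, $w=w'$ and $r=q^+$. Split $\nabla w^+$ according to the decomposition $w^+=(w^+)'+(w^+)''$, and let $\nu=1_{B\cap D}\,\rho\abs{\nabla^2\rho}^2dx$. We obtain the bound
\begin{align*}
&\norm{Pw'}_{q,\Sigma}\norm{w^+}_{q^+,\Sigma}+\norm{\delta\nabla w'}_{q^+,\Sigma}\norm{\nabla(w^+)''}_{q,\Sigma}\\
&\quad+\norm{\delta^{1/2}\nabla w'}_{2,\Sigma}\bigl(\norm{\delta^{1/2}\nabla(w^+)'}_{2,\Sigma}+\norm{w^+}_2+\norm{w^+}_{L_2(\Sigma;\nu)}\bigr).
\end{align*}
By \eqref{d1}, \eqref{d2} and (F4), every term is $O(MM^+)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{C1}]
Let $\theta$ be the modified function $\theta_{s,2}$. Lemmas~\ref{LA1} and~\ref{LA2} show that $E_2(\cR^0f)+\eps^{1/2}M_\eps(\cR^0f)\lesssim\theta(\eps)\norm f_2$, and similarly for the adjoint. So \eqref{m1} follows as before, and \eqref{m2} follows from \eqref{m4}.
\end{proof}

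\begin{proof}[Proof of Theorem~\ref{T3}]
By Lemmas~\ref{Lell} and~\ref{LA3}, $M_\eps(u_0)\lesssim\norm f_q+\norm h_\partial$. The adjoint problem also satisfies (D) or (N), so $M_\eps^+((\cR^0)^+g)\lesssim\norm g_q$. Apply Theorem~\ref{T2} and take the supremum over $g$.
\end{proof}

\subsection{Scalar equations}
We apply Theorem~\ref{T3} at every scale and conclude with a maximal function argument, in the spirit of \cite{CP98,She05}.

\begin{proof}[Proof of Theorem~\ref{T4}]
The case $r=q^+$ is contained in Theorem~\ref{T3}. So let $r>q^+$, which means that $r_*>q$. Let $u_0=\cR^0f$ and $w=\cR^\eps f-u_0$. By Stampacchia's estimates, $w\in L_r$. Fix $x\in\Omega$. Write $\Omega_R=\Omega\cap B_R(x)$, and let $\langle\cdot\rangle_{m,R}$ be the $L_m$-norm for the normalized measure on $\Omega_R$. Put
\[
H(x)=\sup_{R\le1}\bigl(\langle\nabla u_0\rangle_{2,R}+R\langle f+\mu u_0\rangle_{q,R}\bigr).
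\]
The maximal and fractional maximal theorems give $\norm H_r\lesssim\norm{\nabla u_0}_r+\norm f_{r_*}$.

Let $R\le R_0$, with $R_0$ small, and let $1<t<2$. If $\delta(x)>2R$, put $G=B_{tR}(x)$. Otherwise put, in a chart,
\[
G=\{y:\abs{y'-x'}<tR,\ 0<y_d-\gamma(y')<C_0tR\},
\]
with $C_0$ so large that $\Omega_R\subset G$. The Lipschitz character of $R^{-1}G$ is bounded uniformly, and $G\subset\Omega_{CR}$. Choose $t$ so that $\norm{\nabla u_0}^2_{2,\Omega\cap\partial G}\lesssim R^{-1}\norm{\nabla u_0}^2_{2,\Omega_{CR}}$. On $\partial G\cap\partial\Omega$, the tangential gradient of $u_0$ vanishes in the Dirichlet case, and its conormal derivative vanishes in the Neumann case.

Let $u$ be $u_0$ minus its mean over $G$. Let $u+z$ be the solution of
\[
(-\Div A^\eps\nabla+R^{-2})(u+z)=(-\Div A^0\nabla+R^{-2})u\quad\text{in }G
\]
whose Dirichlet data, or respectively conormal data, are those of $u$. We claim that
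\begin{equation}\label{loc}
\langle z\rangle_{2,R}\lesssim\eps H(x).
\end{equation}
If $\eps\le R$, this is Theorem~\ref{T3} on $R^{-1}G$, with parameter $\eps/R$ and $\mu=-1$. The constant is uniform, because the dilation does not increase the Lipschitz norm of $A$. If $\eps>R$, the energy estimate gives $\langle z\rangle_{2,R}\lesssim RH(x)$, and \eqref{loc} follows again.

For every $\phi\in\sW$ that vanishes outside $\Omega_R$, we have
\[
(A^\eps\nabla(w-z),\nabla\phi)=(\mu w+R^{-2}z,\phi).
\]
Let $z_1$ be the solution of this variational problem within the space of such $\phi$. By Poincar\'e's inequality, $\langle z_1\rangle_{2,R}\lesssim R^2\langle w\rangle_{2,R}+\langle z\rangle_{2,R}$. The function $w-z-z_1$ solves the homogeneous equation in $\Omega_R$, with the homogeneous boundary condition on $\partial\Omega\cap B_R(x)$. By the De Giorgi--Nash theorem up to the boundary, there is $\alpha>0$ such that its oscillation on $\Omega_{\vartheta R}$ is $\lesssim\vartheta^\alpha\langle w-z-z_1\rangle_{2,R}$ for $\vartheta\le1/2$.

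Let $w^\#$ be the sharp maximal function of $w$ relative to $\Omega$. The bounds above control the mean oscillation of $w$ at radii up to $\vartheta R_0$, and $\norm w_2$ controls it at larger radii. Thus
\[
w^\#(x)\le C(\vartheta^\alpha+\vartheta^{-d/2}R_0^2)\sup_R\langle w\rangle_{2,R}+C_{\vartheta,R_0}\bigl(\eps H(x)+\norm w_2\bigr).
\]
Now use the Fefferman--Stein inequality $\norm w_r\lesssim\norm{w^\#}_r+\norm w_2$ and the maximal theorem. If we take first $\vartheta$ and then $R_0$ small, the first term is absorbed. Finally, $\norm w_2\lesssim\eps\norm f_q$ by Theorem~\ref{T3}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{C2}]
The adjoint problem satisfies the same hypotheses. By duality and interpolation, it suffices to take $r=r_d$. If $d=2$ or $3$, then $r_d=q^+$ and Theorem~\ref{T3} applies.

Let $d\ge4$. For real symmetric continuous coefficients on a bounded Lipschitz domain, the Dirichlet and Neumann problems satisfy the $W_r^1$-estimate for $2\le r\le3$, see \cite{She05} and \cite{Gen12}. The term $\mu u_0$ and, in the Dirichlet case, the skew part of $A^0$ give lower-order terms with bounded coefficients. A finite Sobolev bootstrap therefore yields $\norm{\nabla\cR^0f}_3\lesssim\norm f_3$. Now apply Theorem~\ref{T4}.
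\end{proof}

\appendix

\section{Estimates for effective solutions near the boundary}

In this appendix $0<t\le1$, and $A^0$ is Lipschitz and elliptic as in Lemma~\ref{Lell}.

\begin{lem}\label{LA1}
If $\abs u_{1+s,p}+\norm{\Div A^0\nabla u}_p\le1$, then
\[
\norm{\nabla^2u}_{p,\{\delta>t\}}\lesssim t^{s-1},\qquad\norm{\nabla u}_{p,\Omega(t)}\lesssim\theta_{s,p}(t).
\]
\end{lem}

\begin{proof}
Cover $\{\delta>t\}$ by balls $B$ of radius $t/4$, centered in this set, whose doubles have bounded overlap. Then $\sum_B\inf_\xi\norm{\nabla u-\xi}_{p,2B}^p\lesssim\omega_p(\nabla u;t)^p$, and \eqref{int} gives the first bound.

Pull $\nabla u$ back to the cubes $(0,1)^d$ of Section~\ref{S2}. Regard the result as a function $w(r)$ of the last coordinate, with values in $L_p$ of the disjoint union of the cross-sections. By the first bound and H\"older's inequality, $\int_r^{2r}\norm{\partial_dw}\lesssim r^{s-1/p}$ for $r\le1/2$. Also $\norm{w(r)}\lesssim1$ for some $r\in(1/2,1)$. Summing over dyadic intervals gives $\norm{w(r)}\lesssim r^{-1/p}\theta_{s,p}(r)$. For small $t$ we conclude that
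\[
\norm{\nabla u}_{p,\Omega(t)}^p\lesssim\int_0^{Ct}\theta_{s,p}(r)^p\,\frac{dr}r\lesssim\theta_{s,p}(t)^p.
\]
For other $t$ the bound is trivial.
\end{proof}

\begin{lem}\label{LA2}
Let $\Omega$ be a bounded Lipschitz domain. If $\abs u_{3/2,2}+\norm{\Div A^0\nabla u}_2\le1$, then $\norm{\nabla u}^2_{2,\Omega(t)}\lesssim t\ln(e/t)$.
\end{lem}

\begin{proof}
Put $w=\nabla u$, $\ell(t)=\ln(e/t)$ and $m(t)=t^{-1/2}\norm w_{2,\Omega(t)}$. Let $\zeta\ge0$ be supported in a chart $B$, and let $r$ be small. The set $\{\rho>r\}$ is the region above a graph, so
\[
\int_{\{\rho=r\}}\zeta\abs w^2dx'=-\int_{\{\rho>r\}}\partial_d(\zeta\abs w^2)\,dx.
\]
Estimate the right-hand side by Lemma~\ref{Lbil}, with $w^+=w$. By Lemma~\ref{LA1}, $\int_{B\cap\{\rho>r\}}\rho\abs{\nabla w}^2\lesssim\ell(r)$. By (F4) and \eqref{d2} with $\eps=cr$, $\int_{B\cap\{\rho>r\}}\rho\abs{\nabla^2\rho}^2\abs w^2\lesssim(1+m(cr))^2$. Hence the integral is $\lesssim\ell(r)+\ell(r)^{1/2}m(cr)$. Integrating in $r$ and summing over the charts, we get, for small $t$,
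\[
m(t)^2\lesssim\frac1t\int_0^{Ct}\bigl(\ell(r)+\ell(r)^{1/2}m(cr)\bigr)\,dr.
\]
For $0<\alpha\le1/2$, the number $X_\alpha=\sup_{t\le1}t^\alpha\ell(t)^{-1/2}m(t)$ is finite by Lemma~\ref{LA1}. The last inequality gives $X_\alpha^2\lesssim1+X_\alpha$, uniformly in $\alpha$. Let $\alpha\to0$.
\end{proof}

The last lemma is a Rellich estimate, classical for constant coefficients. We prove it by translations, as in \cite{Sav98}.

\begin{lem}\label{LA3}
Let $\Omega$ be a bounded Lipschitz domain, and assume \textup{(D)} or \textup{(N)}. If $u\in H^1(\Omega)^n$ has boundary data $h$, then
\[
\norm{\nabla u}_{2,\Omega(t)}\lesssim t^{1/2}\bigl(\norm u_{1,2}+\norm{\Div A^0\nabla u}_q+\norm h_\partial\bigr).
\]
\end{lem}

\begin{proof}
Normalize the sum in parentheses to be $1$. In case (D), replace $A^0_{lm}$ by $(A^0_{lm}+A^0_{ml})/2$. This changes $\Div A^0\nabla u$ by $O(\abs{\nabla u})$, so we may assume that $A^0$ is Hermitian in both cases.

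Extend $A^0$ to a Lipschitz function on $\R^d$, and work in a small chart $B$. Perturbing the constant-coefficient problem, we find $\tilde u$ with $\norm{\tilde u}_{2,q,\R^d}\lesssim1$ and $\Div A^0\nabla(u-\tilde u)=0$ in $\Omega\cap B^*$. By (F1), $\tilde u$ satisfies the desired bound, and its boundary data have norm $O(1)$. So we may assume that $\Div A^0\nabla u=0$ in $\Omega\cap B^*$.

Let $\zeta\in C_c^\infty(B)$ be real, and put $\tilde h(x)=h(x',\gamma(x'))$. In case (D), let
\[
w=\zeta(u-\tilde h),\qquad\Phi=A^0\bigl(\nabla\zeta\otimes(u-\tilde h)-\zeta\nabla\tilde h\bigr),\qquad w_t=w(\cdot-te_d),
\]
with $w$ extended by zero outside $D$. In case (N), let
\[
w=\zeta u,\qquad\Phi=A^0(\nabla\zeta\otimes u)-\zeta(1+\abs{\nabla\gamma}^2)^{1/2}e_d\otimes\tilde h,\qquad w_t=w(\cdot+te_d).
\]
Write $a(w,\phi)=(A^0\nabla w,\nabla\phi)_D$. For $\phi\in\mathring H^1(D)$, respectively $\phi\in H^1(D)$, we have
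\begin{equation}\label{weq}
a(w,\phi)=(f_1,\phi)_D+(\Phi,\nabla\phi)_D,
\end{equation}
where $f_1$, $\Phi$ and $\partial_d\Phi$ are $O(1)$ in $L_2(D)$. Here we used that $\tilde h$ and $\gamma$ do not depend on $x_d$. In particular, $\norm\Phi_{2,S_t}\lesssim t^{1/2}$, where $S_t=\{0<x_d-\gamma(x')<t\}$ and $t$ is small. Since $a$ is Hermitian,
\begin{equation}\label{quad}
a(w_t-w,w_t-w)=a(w_t,w_t)-a(w,w)-2\Re a(w,w_t-w).
\end{equation}
We evaluate the last term by \eqref{weq}. There $(f_1,w_t-w)_D=O(t)$, and we move the translation onto $\Phi$.

In case (D), both $a(w_t,w_t)-a(w,w)$ and $(\Phi,\nabla(w_t-w))_D$ are $O(t)$. By G\aa rding's inequality, $\norm{\nabla(w_t-w)}_{2,D}^2\lesssim t$. Since $w_t=0$ on $S_t$, we get $\norm{\nabla w}_{2,S_t}^2\lesssim t$. The same bound clearly holds for $\zeta\tilde h$.

In case (N),
\begin{align*}
a(w_t,w_t)-a(w,w)&=-(A^0\nabla w,\nabla w)_{S_t}+O(t),\\
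(\Phi,\nabla(w_t-w))_D&=-(\Phi,\nabla w)_{S_t}+O(t).
\end{align*}
The left-hand side of \eqref{quad} is nonnegative. Hence $\norm{\nabla w}_{2,S_t}^2\lesssim t+t^{1/2}\norm{\nabla w}_{2,S_t}$, and again $\norm{\nabla w}_{2,S_t}^2\lesssim t$.

Summing over a partition of unity completes the proof.
\end{proof}

\end{document}
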